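\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Expanding a triangulation of $S^3$ along a tree of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
King proved that a triangulation $\T$ of $S^3$ of polytopality $p$ becomes edge contractible after at most $512p^2+869p+376$ expansions. We give a short proof with the bound $200p^2$. It cuts the dual complex along a tree of spheres and cancels no critical points.

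King inferred the same bound for making $\T$ polytopal, but the inference fails: Barnette's sphere is edge contractible and not polytopal. By a separate argument we show that $O(p^2)$ expansions do make $\T$ polytopal, with a larger constant than King's. This recovers his bound $2^{401n^2}$ in the number $n$ of tetrahedra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Method and results}

A triangulation of $S^3$ is \textbf{polytopal} if it is isomorphic to the boundary complex of a convex $4$--polytope. King~\cite{king2} asked how many local moves of the following kind are needed to make a given triangulation polytopal.

\begin{definition}
Let a cycle $\gamma$ divide the link of a vertex $v$ into discs $D_1,D_2$. An \textbf{expansion} replaces the star of $v$ by $(v_1*D_1)\cup(v_2*D_2)\cup(v_1v_2*\gamma)$. Its inverse is the \textbf{contraction} of the edge $v_1v_2$. A triangulation is \textbf{edge contractible} if it arises by expansions from the boundary $\partial\Delta^4$ of the $4$--simplex.
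\end{definition}

Stellar subdivisions are expansions. Throughout, $\T$ is a triangulation of $S^3$ with $n$ tetrahedra, $\C$ is its dual cell complex, and $\C^i$ is the $i$--skeleton of $\C$. Let $d(\T)$ be the least number of expansions that make $\T$ polytopal.

An embedding of $S^2\times I$ into $S^3$ whose image contains $\C^2$ defines a height function $h$ with level spheres. In general position, the critical points of $h$ on $\C^1$ are the $n$ vertices and the local extrema inside edges. The least possible number of these points is the \textbf{polytopality} $p=p(\T)$. Thus $p\ge n\ge5$.

The main theorem of King's paper~\cite[Theorem~1.6]{king2} states that $\T$ becomes edge contractible after at most $512p^2+869p+376$ expansions, and concludes that
\begin{equation}\label{eq:king}
d(\T)\le 512p^2+869p+376<2^{401n^2}.
\end{equation}
We give a short proof of the first statement, with a better bound.

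\begin{theorem}\label{thm:contract}
At most $200p^2$ expansions make $\T$ edge contractible.
\end{theorem}

King derives~\eqref{eq:king} from the assertion that edge contractible triangulations are polytopal. If that were so, Theorem~\ref{thm:contract} would give the first inequality at once. But the assertion is false. Murai~\cite{murai} noted the corresponding failure in higher dimensions, and it already occurs in dimension~$3$.

\begin{example}\label{ex:barnette}
Barnette's sphere~\cite{barnette} has the tetrahedra $1245$, $2356$, $1346$ and the cones
\begin{align*}
&7*\{123,456,124,245,235,356,136,146\},\\
&8*\{123,456,125,145,236,256,134,346\}.
\end{align*}
Contract $4$, then $7$, then $3$ into the vertex $1$. The links of the contracted edges are the cycles $258367$, $2365$ and $2568$, and each is the intersection of the links of the two endpoints. So these are contractions, and the result is the boundary of the simplex $12568$.

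Suppose this sphere bounded a polytope, with vertices in general position. The convex hull of $1,\dots,7$ would keep the eleven facets not containing $8$. Its other facets would fill the link of $8$, an octahedron, without new vertices. So they would use one of the diagonals $16$, $24$, $35$. But each of these edges is already surrounded by three of the eleven facets.
\end{example}

A bound for $d(\T)$ therefore needs an argument that is not in~\cite{king2}. We supply one.

\begin{theorem}\label{thm:poly}
At most $10^{10}p^2$ expansions make $\T$ both polytopal and edge contractible.
\end{theorem}

\begin{corollary}\label{cor:n}
We have $p<2^{197n^2}$ and $d(\T)<2^{401n^2}$.
\end{corollary}

So we recover King's statement on edge contractibility, the quadratic order of $d(\T)$, and his bound in $n$. We do \emph{not} obtain the constant $512$ for $d(\T)$. In view of Example~\ref{ex:barnette}, we know of no valid proof of the first inequality in~\eqref{eq:king} with that constant.

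Related bounds are due to Mijatovi\'c~\cite{mijatovic}, for Pachner moves, and to Adiprasito and Izmestiev~\cite{ai}, for the number of derived subdivisions that make $\T$ polytopal.

\subsection{Outline and organization of the proofs}

King first cancels critical points of $h$ on the $2$--cells by finger moves. He then follows a single level sphere through seven types of critical points, dragging the earlier spheres along. We keep his use of the sweep-out and of barycentric subdivisions, and omit both of these steps.

Instead we ignore the circles in which a level sphere meets $\C^2$, and complete every other component to a sphere of its own. This device is familiar from normal surface theory; compare~\cite[Section~5]{king1}. Only $O(p)$ different spheres occur, each of size $O(p)$. Cutting $\C$ along them gives a complex whose $3$--cells can be merged one after another. This proves Theorem~\ref{thm:contract} in Section~\ref{sec:tree}, which replaces all that King's proof of that statement does.

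Section~\ref{sec:poly} fills the gap shown by Example~\ref{ex:barnette}. We draw each sphere on a prism, as a two-page book embedding~\cite{bk}. We pass from one sphere to the next by a bounded number of moves, and realize each move by a $4$--polytope of size $O(p)$. Stacking prisms along projective maps and parallel displacements of facets is a technique of Adiprasito, Kalmanovich and Nevo~\cite{akn}. Paying for a local change with a bounded number of global moves is an idea from planar morphing; see~\cite{el}.

\section{Edge contractibility}\label{sec:tree}

\subsection{Dissections}

All cell complexes are regular and tame. The barycentric subdivision $\sd\Z$ has one vertex for each cell of $\Z$. Note that $\sd\C=\sd\T$ arises from $\T$ by stellar subdivisions.

\begin{definition}
A subdivision $\Y$ of $\Z$ is a \textbf{dissection} if its $3$--cells arise from those of $\Z$ by repeatedly cutting a ball in two along a properly embedded disc that is a subcomplex of $\Y$.
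\end{definition}

The next lemma takes the place of King's lemma on deleting $2$--strata.

\begin{lemma}\label{lem:dissect}
If $\Y$ is a dissection of a cell decomposition $\Z$ of $S^3$, then $\sd\Y$ arises from $\sd\Z$ by expansions.
\end{lemma}

\begin{proof}
Suppose first that one $k$--cell $c$ is split in two by a new $(k-1)$--cell $e$. The link of $c$ in $\sd\Z$ is $\sd\partial c*\Lambda$, where $\Lambda$ is spanned by the cells having $c$ in their boundary. The expansion along the cycle $\sd\partial e*\Lambda$ replaces $c$ by an edge joining its two halves. A stellar subdivision of this edge creates the vertex $e$. So a split amounts to two expansions.

Any subdivision of an edge is a sequence of splits. So is any subdivision of a $2$--cell, since its graph is $2$--connected and can be built from the boundary by adding ears. Subdivide $\Z^2$ in this way. Then insert the cutting discs in turn, each first as a single cell that is then subdivided.
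\end{proof}

Hence, if $\Y$ is a dissection of $\C$, the number of expansions leading from $\T$ to $\sd\Y$ is less than the number of cells of $\Y$.

\subsection{A tree of spheres}\label{sec:spheres}

Let $h$ have $p$ critical points on $\C^1$. At each vertex, at least two of the four edges leave in the same direction, say upwards. Bend the other edges so that they also leave upwards; each gains one local maximum. Now all critical points on $\C^1$ are local \textbf{extrema}. There are $p'\le p+2n\le3p$ of them, and they divide $\C^1$ into $p'+n\le4p$ monotone arcs.

Near each extremum, push the $2$--cells to the side on which the edges lie, keeping $\C^1$ fixed. Then put $h$ in general position on the open $2$--cells. We need no bound on the number of critical points there.

A generic level sphere meets $\C^2$ in circles, which we ignore, and in connected cubic graphs, which we call \textbf{level graphs}. The edges of a level graph are arcs in $2$--cells, and it has at most $4p$ vertices. As the level rises, the vertices slide along $\C^1$. The way they are joined by arcs changes only at two kinds of events:
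\begin{itemize}
\item at an extremum, where a graph $K_4$ or a theta graph appears or disappears;
\item at a \textbf{saddle}, by which we mean only a saddle point that joins two different arcs.
\end{itemize}
All other critical points create or destroy circles, or merge them with circles or arcs.

\begin{lemma}\label{lem:count}
There are at most $5p$ saddles.
\end{lemma}

\begin{proof}
Let $c$ be a $2$--cell with $k$ minima on its boundary. The arcs of a level divide $c$ into regions, each lying on the lower side of all its arcs or on the upper side of all of them. The number of lower regions starts at $0$ and ends at $1$. It rises by one at each minimum of $\partial c$. It drops by one at each saddle, since every arc separates the disc $c$. Otherwise it is constant. So $c$ contains $k-1$ saddles.

Now $\partial c$ consists of $2k$ monotone arcs, each monotone arc lies on three $2$--cells, and $\C$ has at least $n$ two-cells. So there are at most $\frac32(p'+n)-n\le5p$ saddles.
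\end{proof}

\begin{construction}\label{con:D}
Each level graph lives from one event to another. Choose one copy $M$ of it during its life. The chosen graphs are disjoint, and they meet the boundary of each $3$--cell of $\C$ in disjoint circles. Span these circles by disjoint discs in that $3$--cell. This completes each $M$ to a closed surface $S_M$. It is a sphere, because $M$ is connected and has the same face cycles as in its level sphere. Let $\D$ be the dissection of $\C$ obtained by cutting along all the $S_M$.\qed
\end{construction}

The spheres divide $S^3$ into \textbf{pieces}, which are arranged as a tree. There is one piece for each event, as we see by following the monotone arcs from the event to the chosen copies of the graphs that begin or end there.

The piece of an extremum is a \textbf{cap}, that is, a cone over $S_M$ where $M$ is $K_4$ or a theta graph. At a saddle, let $\alpha,\beta$ be the two edges that are joined. Together with the two edges that replace them, they bound an octagon in their $2$--cell. Every other edge bounds a rectangle with its successor. Hence the $3$--cells of this piece are prisms, except for the two \textbf{special cells} adjacent to the octagon.

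Up to reversing $h$, the edges $\alpha,\beta$ lie on a common face of one graph $M$. There are two cases, according to whether the faces on their other sides are distinct or equal.
\begin{enumerate}
\item[(i)] $M\setminus\{\alpha,\beta\}$ is connected, and one new graph $M'$ results. One special cell has one face on $S_M$ and two on $S_{M'}$. The other has two faces on $S_M$ and one on $S_{M'}$.
\item[(ii)] $M\setminus\{\alpha,\beta\}$ is disconnected, and two graphs $M_1,M_2$ result. Each special cell has one face on each of the three spheres.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:contract}}

There are at most $8p$ events, hence fewer than $8p$ spheres. Each sphere has at most $12p+2$ cells, and each of these splits one old cell in two. Since $\C$ has at most $6n$ cells, $\D$ has at most $6p+16p(12p+2)\le200p^2$ cells. By Lemma~\ref{lem:dissect}, it remains to show that $\sd\D$ is edge contractible.

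Root the tree at the cap around some vertex of $\C$. We claim that for each sphere, the ball on the side away from the root is a dissection of a single $3$--cell. In other words, its $3$--cells can be merged along discs. The cells of a cap are cones over pairwise adjacent faces, so they can be merged in any order.

Consider a saddle piece. By induction, each of its one or two incoming spheres bounds a single cell. We add the cells of the piece in three stages.
\begin{enumerate}
\item One special cell has exactly one face on each incoming sphere. Merge it with the incoming cells along these faces.
\item Prisms between two incoming spheres occur only in case~(ii), say between $S_M$ and $S_{M_1}$. Shell the sphere $S_{M_1}$, beginning with the face of the merged special cell and ending with the face of the other one. Add the prisms in this order. Each is attached along its top, its bottom and a connected proper part of its side, which form a disc.
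\item Add the other special cell, and then the remaining prisms. Each of these has exactly one face on the outgoing sphere. The unattached part of its boundary consists of this face and some rectangles along its edges. This is a disc, so the attached part is a disc too.
\end{enumerate}
This proves the claim.

Merging the root cap as well, we see that $\D$ is a dissection of the complex formed by two $3$--cells glued along the boundary of a tetrahedron. The barycentric subdivision of that complex is the suspension of $\sd\partial\Delta^3$, which arises from $\partial\Delta^4$ by stellar subdivisions. By Lemma~\ref{lem:dissect}, $\sd\D$ is edge contractible.\qed

\section{Polytopality}\label{sec:poly}

We construct a polytopal dissection of $\D$ with $O(p^2)$ cells.

\subsection{Bricks}

A \textbf{lift} of a polytope $Q$ is a continuous function on $\partial Q$ that is convex and piecewise linear on each facet. Any values at the vertices define a lift, by taking lower convex hulls in the faces. We extend lifts homogeneously, so that projective maps carry them along. We use three standard facts.
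\begin{enumerate}
\item[(P1)] The subdivision of $\partial Q$ into the domains of linearity of a lift is polytopal, and so is its barycentric subdivision. (Add a small multiple of the lift to the gauge function of $Q$, and then subdivide stellarly; see~\cite{ai,drs}.)
\item[(P2)] The domains of linearity of a convex piecewise linear function on a $3$--polytope form a shellable complex~\cite[Corollary~8.14]{ziegler}, hence a dissection.
\item[(P3)] If a facet of $Q$ is projectively equivalent to a facet of $Q'$, then after a projective transformation the two can be glued along this equivalence, giving a polytope whose facets are all the other facets of $Q$ and $Q'$~\cite[Lemma~3.2.4]{rg}.
\end{enumerate}

\begin{definition}
A \textbf{drawing} of a level graph $M$ is a simple $3$--polytope $F$ with some pairwise disjoint facets, its \textbf{pages}, and an identification $\partial F=S_M$ under which $M$ consists of edges of $F$ and non-crossing diagonals of pages.
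\end{definition}

For a page $A$, let $\varphi_A$ be the sum of the distances to the lines through the diagonals of $A$ used by $M$. It is convex and creased exactly along these diagonals.

We pass between drawings by \textbf{steps}, which may be used in either direction. To each step we assign a $4$--polytope with a lift, its \textbf{brick}. The drawings involved appear as facets of the brick, its \textbf{ports}. Between the ports, the diagonals sweep out discs, the \textbf{walls}, which are subcomplexes of the subdivision defined by the lift. The first kind of step needs a lemma.

\begin{lemma}\label{lem:walls}
Let $A_0,A_1$ be convex polygons with the same outer normals, and let $P=\conv(A_0\times0\cup A_1\times1)$. Fix a triangulation of the polygon by diagonals. For suitable values at the vertices, the lower hull triangulates $P$ so that each diagonal $ab$ spans a wall made of two triangles on $a_0,b_0,a_1,b_1$. The walls cut $P$ into topological prisms, and the triangulation dissects each of them.
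\end{lemma}

\begin{proof}
Order the vertices $v$ of the polygon by removing ears of the triangulation one at a time. Give the points $v_0,v_1$, in this order, very rapidly decreasing values. The result is a placing triangulation~\cite{drs}: the hull of each final segment of the order is a subcomplex, and each point is coned over the facets it sees on the hull of the later points.

Let $ab$ be a side of the polygon that remains at some stage. The outer normals of $a_0b_0$ and $a_1b_1$ both lie in the arc swept out by the normals of the original sides between $a$ and $b$. These arcs are disjoint for different sides $ab$. So the lateral boundary of the remaining hull consists of one disc on $a_0,b_0,a_1,b_1$ for each side $ab$. These discs give the walls.

The prism lost on removing an ear $v$ is the union of two cones over triangulated discs, with apexes $v_0$ and $v_1$. The cones are balls whose union is a ball, so they meet in a disc. Each cone is dissected along an ear decomposition of its base. The last prism is convex, and (P2) applies to it.
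\end{proof}

\begin{construction}[Links and switches]\label{con:link}
Two drawings $F,F'$ of the same combinatorial type are \textbf{linked} if their facet inequalities differ by multiples of one affine function $\pi$ that is positive on both. After sending the plane $\pi=0$ to infinity, they have the same outer normals. The brick is then $\conv(F\times0\cup F'\times1)$, which is combinatorially $F\times I$. In each page, extend the diagonals of $M$ to a triangulation. Take the values of Lemma~\ref{lem:walls} over each page, and $0$ at all other vertices.

A \textbf{switch} changes $M$ across a convex polygon $q$ in a page, whose interior misses $M$. The sides of $q$ that belong to $M$ are replaced by the other sides. Its brick is that of the link from $F$ to itself, for a triangulation containing the sides of $q$. We regard $q$ as lying in the second port.\qed
\end{construction}

\begin{construction}[Cuts]\label{con:cut}
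We divide a drawing $F$ by planes in one of three ways.
\begin{itemize}
\item A \textbf{trim} removes some parts $K$, with disjoint interiors, each cut off by a plane. The graph $M$ lies on the remaining polytope.
\item A \textbf{fold} applies to a right prism whose pages are its top and bottom. It removes disjoint wedges $K$, each meeting only one page. The segments of $M$ in these pages move vertically through the wedges onto the new facets, which are the new pages.
\item A \textbf{fork} cuts such a prism by two vertical planes into prisms $F_1,K,F_2$, and keeps $F_1$ and $F_2$.
\end{itemize}
Let $g$ be a convex function on $F$ with $0\le g<1$ whose domains of linearity are these parts. The brick is
\[
\{(x,u): x\in F,\ 0\le u\le1-g(x)\}.
\]
Its ports are $F\times0$ and the top facets over the parts that are kept.

Give a vertex $(x,u)$ the value $\varphi_A(x)$ if $x$ lies on a page $A$ of $F$. In a fold, do the same on the new pages coming from $A$, with $\varphi_A$ constant on vertical lines. All other vertices get the value $0$. In our uses each diagonal of $M$ lies in a single part. So the walls are planar, and they cut the facets of the brick into convex cells.\qed
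\end{construction}

Two bricks that share a drawing need not have the same lift on it. We therefore put a collar between them.

\begin{construction}[Collars]\label{con:collar}
Let $\psi,\psi'$ be the lifts that two bricks induce on a drawing $F$. Let $\psi_0$ be the lift of $F$ with vertex values $\varphi_A$ on each page $A$ and $0$ elsewhere. For large $R$, give $F\times[-1,1]$ the lift
\[
\max\{\psi(x)-R(1+u),\ \psi_0(x)-R/2,\ \psi'(x)-R(1-u)\}.
\]
It equals $\psi$ and $\psi'$ at the two ends. All three functions are creased along the diagonals of $M$, so these span walls. Over a page, the subdivision consists of three layers, lying over the cells of $\psi$, $\psi_0$ and $\psi'$. Its size is therefore linear in that of the page.\qed
\end{construction}

\begin{lemma}\label{lem:links}
\begin{enumerate}
\item[(a)] Let $F,F'$ be drawings of the same type with a common facet inequality $\pi\ge0$. If their other inequalities differ by multiples of $\pi$, they are joined by five links.
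\item[(b)] Up to affine maps, two drawings of the same type on right prisms are joined by fifteen links.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the inequalities be $f_i\ge0$ and $f_i+\mu_i\pi\ge0$. For small $\eta>0$, the inequalities $f_i+\mu_i(\pi+\eta)\ge0$ define a polytope linked to $F$ and close to $F'$. Choose a basis of four affine functions positive on $F'$, and correct the inequalities by one basis component at a time. This takes four more links. All these polytopes have the type of $F'$, because $F'$ is simple.

(b) Write the first base polygon as $\{x\ge0,\ y\ge0,\ a_ix+b_iy\le1\}$, and the second likewise with $(a_i',b_i')$. The points $(a_i,b_i)$ form a strictly concave chain, with $a_i$ decreasing and $b_i$ increasing. Choose positive decreasing numbers $a_i''$ whose consecutive differences grow so fast that $(a_i'',b_i)$ and $(a_i'',b_i')$ are such chains too. Replace $a$ by $a''$, then $b$ by $b'$, then $a''$ by $a'$, using (a) with $\pi=x,y,x$.
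\end{proof}

\subsection{Standard drawings}

Let $\tau$ be a spanning tree of a level graph $M$. Surround each vertex of $M$ by a small disc. For each edge of $\tau$, join the two discs by a \textbf{band} running alongside the edge, in one of the adjacent faces. The union $U$ of the discs and bands is a disc. Its boundary crosses every edge of $M$ twice. Inside $U$ the graph consists of tripods, and outside $U$ it consists of disjoint arcs.

Take a right prism over a convex polygon with one vertex for each crossing point, in the cyclic order of $\partial U$. Draw the crossing points as vertical edges, and the arcs as segments in the bottom page. Draw each tripod as two segments in the top page, issuing from one of its three crossing points. We make this last choice once for each edge of $\C$.

The result is a \textbf{standard drawing} for $\tau$. Its polygon has at most $12p$ vertices. By an inverse trim we may add \textbf{spare} vertices, which do not lie on $M$.

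\begin{lemma}[Exchange]\label{lem:exchange}
If $\tau'=\tau-e+e'$ is another spanning tree, then at most $51$ steps lead from a standard drawing for $\tau$ to one for $\tau'$.
\end{lemma}

\begin{proof}
The band of $e$ runs inside $U$, the new band of $e'$ runs outside $U$, and both miss $M$. The two sides of the first and the two ends of the second are four arcs that alternate on $\partial U$. They divide it into four \textbf{blocks}. Add spare vertices at the ends of these arcs.

Assign the blocks, in cyclic order, to the four quadrants of the $(x,y)$--plane. Do this so that the sides of the old band correspond to the $y$--axis. Then no segment in the top page will cross $x=0$, and none in the bottom page will cross $y=0$.

For a block with $k$ crossing points, let $\lambda_0,\dots,\lambda_k$ be the tangents to the function $5+t^2$ at $k+1$ distinct points of $(-1,1)$. Let $X(t),Y(t)$ be affine and positive on $[-1,1]$, and let $\kappa\in\mathbb R$. Define $B(X,Y,\kappa)$ by
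\[
|t|\le1,\qquad |x|\le X,\qquad |y|\le Y,\qquad a+b\ge\varepsilon\lambda_i(t+\kappa a).
\]
The last inequality is imposed for every block and every $i$, with $a=X-\xi x$ and $b=Y-\eta y$, where $\xi,\eta$ are the signs of the quadrant. For small $\varepsilon>0$ this is a box in which each lateral edge is bevelled by a row of $k+1$ quadrilaterals. Fix one $\varepsilon$ that works for the finitely many cases below. The pages are the four facets $|x|=X$ and $|y|=Y$.

In $B(2-t,2+t,1)$ the last inequalities read
\[
\xi x+\eta y\le4-\varepsilon\lambda_i(2-\xi x),
\]
so they do not involve $t$. Together with $|x|,|y|\le\frac72$ they define a polygon $Z$ with the required vertices. The crossing points have $1<|x|<3$. By Lemma~\ref{lem:links}(b), we can move our drawing to $Z\times[-\frac74,\frac74]$. Fold it by removing the four wedges where $|x|+t\ge2$ or $|y|-t\ge2$. Then trim off the parts where $|t|\ge1$. The result is $B(2-t,2+t,1)$.

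Now pass through
\begin{gather*}
B(2-t,2+t,1),\quad B(2-t,2+t,0),\quad B(3,1,0),\\
B(2+t,2-t,0),\quad B(2+t,2-t,-1).
\end{gather*}
Each change of $\kappa$ takes two applications of Lemma~\ref{lem:links}(a), with $\pi=X-x$ and $\pi=X+x$. The two other changes take one each, with $\pi=1+t$ and $\pi=1-t$.

Under $t\mapsto-t$, the last polytope becomes one of the same form as the first, with $\lambda_i(-t)$ in place of $\lambda_i(t)$. Undo the trim and the fold. We reach a prism on which every block is reversed within its quadrant. This is the cyclic order on $\partial U$ after the band of $e$ is removed and that of $e'$ is added. Finally, trim off the spare vertices. We have used $1+15+2+30+2+1=51$ steps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}

Start with a standard drawing at one cap, and traverse the tree of pieces. We reach each saddle with a standard drawing of one of its graphs, and produce standard drawings of the others.

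\emph{Case (i).} This case is symmetric in $M$ and $M'$, so suppose we arrive with $M$. After at most two exchanges, the spanning tree avoids $\alpha$ and $\beta$. In each face of $M$, the edges outside the tree and the outer sides of the bands border a single region of the bottom page. So we can switch across the quadrilateral spanned by the segments of $\alpha$ and $\beta$. This gives a standard drawing of $M'$.

\emph{Case (ii).} Suppose we arrive with $M$. After at most one exchange, the tree contains only one of the two edges, say $\alpha$. The bottom segment of $\alpha$ is then a side $a_1a_2$ of the polygon, corresponding to the inner side of its band. Add spare vertices $c_1,c_2$ at the ends of the outer side. Let $b_1b_2$ be the bottom segment of $\beta$. Here the index $j$ marks points on the side of $M_j$.

Switch $b_1b_2$ to the path $b_1c_1c_2b_2$, and fork along $a_1c_1$ and $a_2c_2$. The bottom face $q$ of the middle part has two opposite sides on $\alpha$ and $\beta$. Replacing them by its other two sides turns $M$ into $M_1\cup M_2$. Switch each path $a_jc_jb_j$ to $a_jb_j$, and trim off $c_j$. We obtain standard drawings of $M_1$ and $M_2$ whose trees avoid the new edges.

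If we arrive with $M_1$ instead, one exchange makes its tree avoid the new edge. Choose such a tree for $M_2$, and join the two trees by $\alpha$. Carry out the steps above, and connect the two drawings of $M_1$ by Lemma~\ref{lem:links}(b).

\emph{Gluing.} We have used at most $103$ bricks for each saddle. Put collars between adjacent bricks and glue everything by (P3). This gives a $4$--polytope $Q$. The ports that remain correspond to the caps. In each of them, add an interior point with a very low value, so that the port is subdivided as a cone. We now have a lift of $Q$. Let $\Z$ be the subdivision that it defines. By (P1), $\sd\Z$ is polytopal.

\emph{$\Z$ is a dissection of $\D$.} Consider the surfaces swept out by the graphs in the bricks and collars, the polygons $q$ of the switches and forks, and the cones over the graphs in the caps. The switch in case~(i) and the fork in case~(ii) reproduce the saddle pieces. Every other brick or collar reproduces a product $(S_M,M)\times I$. So these surfaces form a copy of $\C^2$ in $\partial Q$, and we may identify each $S_M$ with the boundary of a port.

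Cut along the boundaries of all the other ports. Outside $\C^2$ they consist of properly embedded discs. Each resulting ball is a prism or a cone over a face of a level graph. The only exception is in the brick of a cut, where convex pieces of the parts $K$ are attached to such a prism along discs. Cut these pieces off.

Each face is subdivided by the edges of its drawing and by the diagonals that carry walls. Cut the prism or cone over it along an ear decomposition. What remains are convex cells and the prisms of Lemma~\ref{lem:walls}, and $\Z$ dissects each of them by (P2) or by that lemma. Hence $\Z$ is a dissection of $\D$. By Lemma~\ref{lem:dissect}, $\sd\Z$ arises from $\sd\D$ by expansions. So it arises from $\T$ by expansions, and it is edge contractible.

\emph{Counting.} There are at most $1030p$ bricks and collars, each with at most $17p$ facets. Apart from the ports, at most eight facets lie over pages or over the wedges of a fold, and each of these has fewer than $10^4p$ cells.

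The facets of our drawings other than pages have at most eight vertices. So every other facet that survives the gluing, apart from the caps, is subdivided using at most $30$ points or, in a collar, at most $30$ affine functions and inequalities. Each cell is determined by at most four of these, so there are fewer than $10^5$ cells in the facet. The at most $3p$ caps have bounded size. Altogether $\Z$ has fewer than $10^{10}p^2$ cells.\qed

\subsection{Proof of Corollary~\ref{cor:n}}

We use the result of King's earlier paper~\cite[Theorem~2]{king1}: there is a sweep-out of $S^3$ by spheres with $c<2^{196n^2}$ critical points on $\T^1$.

Bend the edges as in Subsection~\ref{sec:spheres}, so that every vertex of $\T$ is a local minimum. We may assume that a small link of each vertex lies in a level sphere, apart from a disc inside one of its triangles. Each edge now has at most $c+2$ critical points.

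Order the vertices of $\T$, and push $\C^1$ into the boundary of a regular neighborhood of $\T^1$ as follows. It crosses each triangle of $\T$ in the corner at its least vertex. In a tetrahedron with vertices $v_0<v_1<v_2<v_3$, the dual vertex and three of its four arcs lie in the corner at $v_0$. The fourth arc runs from there along $v_0v_1$ into the corner at $v_1$.

Tilt the horizontal arcs slightly to make them monotone. The critical points are then the $n$ vertices, at most $c+4$ points on each of the $n$ long arcs, and at most one point on each of the $2n$ triangles. Hence $p\le n(c+7)<2^{197n^2}$. Since $n\ge5$, Theorem~\ref{thm:poly} gives $d(\T)<10^{10}\cdot2^{394n^2}<2^{401n^2}$.\qed

\end{document}
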